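\documentclass[oneside, 11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem*}{Main theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}


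\begin{document}

\title[A converse to the Bott--Samelson theorem]{A converse to the Bott--Samelson theorem for torus-invariant homogeneous metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bott and Samelson proved that symmetric spaces are pointwise taut: the energy is a perfect Morse function on the paths between any two nonconjugate points. We prove the converse for every compact homogeneous Riemannian manifold of nonzero Euler characteristic, and more generally for every invariant metric on a compact homogeneous space $G/H$ that is also invariant under conjugation by a maximal torus of $G$. No curvature condition or natural reductivity is assumed. In particular the result covers all invariant metrics on generalized flag manifolds and on generic Aloff--Wallach spaces. The proof reduces the problem to groups of rank two, where we find explicit conjugate points at which the energy is not Morse--Bott.
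\end{abstract}

\maketitle

\textbf{MSC2020:} 53C30, 53C35, 53C22, 58E10
\setcounter{tocdepth}{1}

\tableofcontents

\section{Introduction}

Morse theory bounds from below the number of geodesics of a given index that join two nonconjugate points, the bound being a Betti number of the path space. A complete Riemannian manifold is called \emph{pointwise taut} if, with coefficients in $\Z_2$, this bound is always attained. Such a manifold has only the geodesics that its topology requires. The condition can also be read off from conjugate points: it holds exactly when the energy is a Morse--Bott function for all pairs of endpoints \cite{TT,W1}. Every Jacobi field with two zeros then comes from a family of geodesics with fixed endpoints.

A classical theorem of Bott and Samelson \cite{BS} says that symmetric spaces are pointwise taut. Terng and Thorbergsson \cite{TT} raised the problem of finding a converse, and related its rank one case to the Blaschke conjecture. Some hypothesis is needed, since every manifold without conjugate points is pointwise taut. Compact homogeneous spaces are a natural class in which to ask the question. They often carry large families of invariant metrics, and the Jacobi equation reduces to constant coefficients along all geodesics only for special ones, such as the naturally reductive metrics \cite{Ziller}.

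Pointwise taut manifolds of low dimension were studied by Leitschkis \cite{Le}. The closest earlier work is that of Wiesendorf \cite{W2,W3} on left-invariant metrics on compact Lie groups, a case proposed by Gorodski. He proves that a pointwise taut metric on a simple group is bi-invariant if the rank is at most three, or if the group is simply connected and conjugation by the midpoint of a shortest geodesic loop is an isometry. These arguments use a circle action on the based loop space and the vanishing of its odd homology. Neither is available on a general quotient $G/H$.

In this paper we prove the converse for a class of homogeneous spaces of arbitrary rank and dimension, which contains all compact homogeneous manifolds of nonzero Euler characteristic.

\subsection{Main result}

Let $G$ be a compact connected Lie group and let $M=G/H$ carry a $G$-invariant metric, with base point $o$. The metric is encoded by the positive semidefinite form
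\[
q(U,V)=\langle U\cdot o,\,V\cdot o\rangle,\qquad U,V\in\g,
\]
whose kernel is $\h$. We call the metric \emph{torus-invariant} if $q$ is invariant under $\Ad(T)$ for some maximal torus $T\subset G$. The torus need not lie in $H$.

\begin{maintheorem*}
A torus-invariant metric on a compact homogeneous space is pointwise taut if and only if it is locally symmetric.
\end{maintheorem*}

The form $q$ is always $\Ad(H)$-invariant, and $\chi(G/H)\neq0$ exactly when $H$ contains a maximal torus \cite{HS}. In that case the hypothesis on the metric is automatic.

\begin{corollary*}
A compact homogeneous Riemannian manifold with nonzero Euler characteristic is pointwise taut if and only if it is locally symmetric.
\end{corollary*}

We do not settle the problem for homogeneous metrics that fail to be torus-invariant. In particular, general left-invariant metrics on Lie groups lie outside the scope of the theorem.

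\subsection{Other results}

The proof also determines the transitive actions that can occur. Suppose that $G$ is simple and that $M=G/H$ is simply connected.
\begin{itemize}
\item If $H$ has smaller rank than $G$, a pointwise taut torus-invariant metric makes $M$ either a round sphere or the group $G$ with a bi-invariant metric (Theorem~\ref{lowerrank}). When $H$ is trivial, this can also be deduced from \cite[Theorem~B]{W2}.

\item If $H$ has maximal rank and $(G,H)$ is not a symmetric pair, a pointwise taut invariant metric exists only on
\[
SO(2n+1)/U(n),\qquad Sp(n)/U(1)Sp(n-1),\qquad G_2/SU(3),\qquad G_2/U(2),
\]
where in the last case $U(2)\subset SU(3)$. It is then unique up to scale (Theorem~\ref{equalrank}).

\item If $G$ has rank at least two and $H$ is a torus that separates the roots of $G$, then no invariant metric at all is pointwise taut (Corollary~\ref{toralisotropy}). This applies to all but two of the Aloff--Wallach spaces.
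\end{itemize}

\subsection{Outline of the paper}
Section~\ref{sec:background} fixes notation and states the results that we quote. In Section~\ref{sec:orbits} we show that tautness passes to certain orbits attached to root subsystems and to real forms. Section~\ref{sec:ranktwo} treats the groups of rank two, and Section~\ref{sec:general} deduces the main theorem. A matrix computation for $G_2$ is placed in the Appendix.

\begin{table}[ht!]
\begin{tabular}{r|l}
\hline
$M=G/H$ and $o$ & homogeneous space and its base point \\
$\kappa$ and $\m$ & $\Ad(G)$-invariant inner product on $\g$, and the $\kappa$-complement of $\h$ \\
$q$ and $\Lambda$ & the metric as a form on $\g$, with $q(U,V)=\kappa(\Lambda U,V)$ and $q(U)=q(U,U)$ \\
$T$, $\tor$ and $R$ & maximal torus, its Lie algebra, and the root system \\
$\g_\alpha$ and $\alpha^\vee$ & real root plane and coroot of $\alpha\in R$ \\
$x_\alpha$ & eigenvalue of $\Lambda$ on $\g_\alpha$ \\
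$R_0$, $R_2$, $R_3$ & roots whose root subgroup has an orbit of dimension $0$, $2$, $3$ through $o$ \\
$n_\alpha$ & linear form on $\tor$ locating the conjugate points of $\alpha\in R_3$ \\
\hline
\end{tabular}
\caption{Notation used in the paper.}
\end{table}

\section{Background}\label{sec:background}

\subsection{Invariant metrics on homogeneous spaces}

Fix an $\Ad(G)$-invariant inner product $\kappa$ on $\g$, identify $T_oM$ with $\m=\h^\perp$, and write $q=\kappa(\Lambda\,\cdot,\cdot)$. The geodesics through $o$ are the curves $g(t)\cdot o$ with $g(0)=1$ and
\begin{equation}\label{euler}
g^{-1}g'=u\in\m,\qquad \Lambda u'=[\Lambda u,u].
\end{equation}
If $u\equiv X$ is a constant solution, the linearized equations are
\begin{equation}\label{jacobi}
y'+[X,y]=z,\qquad \Lambda z'=[\Lambda z,X]+[\Lambda X,z],\qquad z\in\m.
\end{equation}
The Jacobi field is the translate by $e^{tX}$ of the $\m$-component of $y$.

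Now let the metric be torus-invariant. For each root $\alpha$ there is a homomorphism $SU(2)\to G$ whose image $G_\alpha$ has Lie algebra $\R\alpha^\vee\oplus\g_\alpha$, where $\alpha^\vee\in\tor$ is the image of $\diag(i,-i)$. The root planes are inequivalent $T$-modules. Hence the decomposition $\g=\tor\oplus\bigoplus_{\alpha>0}\g_\alpha$ is $q$-orthogonal, and $q=x_\alpha\kappa$ on $\g_\alpha$ for some $x_\alpha=x_{-\alpha}\geq0$. We sort the roots by the dimension of $G_\alpha\cdot o$:
\[
R_0=\{\alpha: x_\alpha=0\},\qquad
R_2=\{\alpha: x_\alpha>0,\ \alpha^\vee\in\h\},\qquad
R_3=\{\alpha:\alpha^\vee\notin\h\}.
\]
Since $\h$ is a subalgebra, these sets partition $R$, and $R_0$ is \emph{closed}: if three roots add up to zero and two of them lie in $R_0$, then so does the third.

\subsection{Pointwise taut manifolds}

We identify a geodesic $[0,1]\to M$ starting at $p$ with its initial velocity. The connected components of the fibers of $\exp_p$ will be called \emph{critical manifolds}.

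\begin{theorem}[{\cite[Theorem~2.8]{TT}, \cite[Theorem~A]{W1}}]\label{morsebott}
A complete Riemannian manifold is pointwise taut if and only if the energy is Morse--Bott for all pairs of endpoints. Equivalently, every fiber of every map $\exp_p$ is, near each of its points $v$, a submanifold with tangent space $\ker d_v\exp_p$.
\end{theorem}

In this situation the length and the Morse index are constant on each critical manifold, and critical manifolds are compact. The following inheritance properties are known (see \cite[Proposition~3.4]{W2} for the second one), and we include the short proof.

\begin{lemma}\label{inherit}
A complete manifold is pointwise taut if and only if its universal cover is. If $M$ is pointwise taut, then so is every component $N$ of the fixed point set of a compact group $\Gamma$ of isometries.
\end{lemma}

\begin{proof}
A fiber of the exponential map of $M$ is a union of open and closed subsets, each of which is a fiber for the universal cover. This gives the first statement. For the second, $N$ is totally geodesic. If $p,p'\in N$, the fiber over $p'$ in $T_pN$ is the fixed point set of the linear action of $\Gamma$ on the fiber in $T_pM$. It is therefore a submanifold with tangent spaces $\ker d_v\exp_p\cap\, T_pN$.
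\end{proof}

Thus tautness depends only on the pair $(\g,q)$. From now on $H$ is connected, and $G$ is taken simply connected whenever it is semisimple. The lemma and \cite{BS} also give the ``if'' part of the main theorem.

\subsection{Known results on closed geodesics and Lie groups}

A simply connected homogeneous Riemannian manifold all of whose geodesics are closed with a common period is a compact rank one symmetric space \cite[Theorem~7.55]{Besse}. We use this in the following form.

\begin{lemma}\label{fullnullity}
Let $M$ be homogeneous and pointwise taut, of dimension $n\geq2$. If some $v\neq0$ satisfies $\exp_o v=o$ and $\dim\ker d_v\exp_o=n-1$, then the universal cover of $M$ is a compact rank one symmetric space.
\end{lemma}

\begin{proof}
The critical manifold of $v$ is open and closed in the sphere of radius $|v|$, so every geodesic of length $|v|$ from $o$ is a loop. These loops close smoothly, because a Killing field has constant inner product with the velocity of a geodesic. Each loop is homotopic to its reverse, so its double lifts to a closed geodesic of the universal cover. Now apply the quoted theorem.
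\end{proof}

Wiesendorf \cite[Proposition~3.1]{W2} proves the following by localization for the circle action on the loop space. If a left-invariant metric $q$ on a compact connected Lie group is pointwise taut, then $U\mapsto q(U)$ is a $\Z_2$-perfect Morse--Bott function on every adjoint orbit whose elements generate closed one-parameter subgroups. We need only a special case.

\begin{lemma}[Wiesendorf \cite{W2}]\label{round}
A pointwise taut left-invariant metric on a compact connected Lie group is a multiple of $\kappa$ on every ideal isomorphic to $\su(2)$.
\end{lemma}

Indeed, the unit sphere of the ideal is such an orbit. If a quadratic form is nonconstant on it, then one of its two extremal sets is a pair of antipodal points, whereas a perfect function has connected extremal sets.

\section{Totally geodesic orbits}\label{sec:orbits}

Throughout this section and the next, $M=G/H$ carries a torus-invariant metric that is pointwise taut.

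\subsection{Root subsystems}

Call $R'\subset R$ a \emph{centralizer subsystem} if it is the set of roots that are trivial on some closed subgroup $\Gamma\subset T$. Examples are the intersections of $R$ with linear subspaces, the long roots of $B_2$ or $G_2$, and the subsystems $A_1\times A_1$ of $G_2$. For these last examples $\Gamma$ has order two or three.

\begin{lemma}\label{subsystem}
Let $R'$ be a centralizer subsystem, let $G'$ be the semisimple subgroup generated by the $G_\alpha$ with $\alpha\in R'$, and put $L=TG'$. Then $L\cdot o$ and $G'\cdot o$ are totally geodesic and pointwise taut. The universal cover of $L\cdot o$ is the Riemannian product of that of $G'\cdot o$ with a Euclidean space.
\end{lemma}

\begin{proof}
The torus normalizes $H$, and the maps $gH\mapsto tgt^{-1}H$ with $t\in T$ are isometries fixing $o$. The Lie algebra $\mathfrak l$ is the fixed space of $\Ad(\Gamma)$. Hence $L\cdot o$ is a component of the fixed point set of $\Gamma$, and Lemma~\ref{inherit} applies to it.

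The maps $gH\mapsto gtH$ are isometries as well. So each $Z\in\tor$ defines an $L$-invariant Killing field on $L\cdot o$, whose dual one-form pulls back to the left-invariant form $q(Z,\cdot)$ on $L$. If $q(Z,\g')=0$, this form is closed, since $\g'=[\mathfrak l,\mathfrak l]$, and the Killing field is then parallel. Such fields span the normal spaces of the $G'$-orbits in $L\cdot o$, because all root planes of $\mathfrak l$ lie in $\g'$. The splitting follows from de Rham's theorem. Finally, the first factor is the fixed point set of the map $-\mathrm{Id}$ of the Euclidean factor, so it is pointwise taut.
\end{proof}

The metric on $G'\cdot o$ corresponds to $q|_{\g'}$ and is again torus-invariant, so the lemma can be applied repeatedly. Taking $R'=R$ reduces the main theorem to semisimple $G$, which we assume from now on.

\subsection{Conjugate points along the torus}

For $\alpha\in R_3$, the orbit $G_\alpha\cdot o$ is covered by $SU(2)$ with a left-invariant metric. By Lemmas~\ref{round} and~\ref{subsystem} this metric is round, that is,
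\begin{equation}\label{rankone}
q(\alpha^\vee)=x_\alpha\,\kappa(\alpha^\vee,\alpha^\vee),\qquad\alpha\in R_3.
\end{equation}
For $u\in\tor$, the curve $e^{tu}\cdot o$ is a geodesic of the flat totally geodesic torus $T\cdot o$. Conjugation by $T$ fixes it pointwise, so its Jacobi equation splits according to the root planes. The part belonging to $\alpha\in R_3$ can be computed in $TG_\alpha\cdot o$, which is covered by $S^3\times\R^k$. The component of $u$ tangent to $S^3$ is $\pi\, n_\alpha(u)\,\alpha^\vee$, where
\[
n_\alpha(u)=\frac{q(u,\alpha^\vee)}{\pi\, q(\alpha^\vee)},
\]
and $\pi\alpha^\vee$ is the velocity of a half great circle. This proves the next lemma.

\begin{lemma}\label{walls}
Let $\alpha\in R_3$ and $u\in\tor$. The plane $\g_\alpha$ contributes a conjugate point at time $t$ along $e^{tu}\cdot o$ if and only if $t\,n_\alpha(u)$ is a nonzero integer, and it contributes multiplicity two. If $n_\alpha(u)=1$, then $u$ and $u-2\pi\alpha^\vee$ define geodesics in the same critical manifold, and hence of the same index.
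\end{lemma}

\begin{proposition}\label{sphere}
If $q|_\tor$ has rank one and $R_2=\emptyset$, then $M$ is covered by a round sphere.
\end{proposition}

\begin{proof}
The orbit $T\cdot o$ is a closed geodesic. Let $u_0\in\tor$ traverse it once in unit time. For $\alpha\in R_3$ we have $e^{2\pi\alpha^\vee}=1$, so $2\pi\alpha^\vee\equiv k_\alpha u_0$ modulo $\h$ for some integer $k_\alpha\neq0$. Thus $n_\alpha(u_0)=2/k_\alpha$. At a suitable multiple of $u_0$ all the $n_\alpha$ are nonzero integers, and the nullity there is $\dim M-1$. Since $\dim M$ is odd, Lemma~\ref{fullnullity} gives a round sphere.
\end{proof}

\subsection{Real forms}

We write $Sp(2)$ as a group of quaternionic matrices, with $\tor=\{\diag(iu_1,iu_2)\}$ and roots $\pm2e_1$, $\pm2e_2$, $\pm e_1\pm e_2$. The planes $\g_{2e_1}$ and $\g_{2e_2}$ consist of the diagonal entries in $\C j$. The planes $\g_{e_1-e_2}$ and $\g_{e_1+e_2}$ consist of the off-diagonal matrices with entries in $\C$ and in $\C j$, respectively.

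\begin{lemma}\label{realform}
If $G=SU(3)$ and $R_0=\emptyset$, then all the $x_\alpha$ are equal. If $G=Sp(2)$ and $R_0\subset\{\pm2e_2\}$, then
\begin{equation}\label{sptwo}
x_{e_1-e_2}=x_{e_1+e_2}=\tfrac12\,(x_{2e_1}+x_{2e_2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be complex conjugation on $SU(3)$, or conjugation by $\diag(j,j)$ on $Sp(2)$. It acts as $-1$ on $\tor$ and preserves each root plane. So it preserves $q$ and induces an isometry of $M$. The fixed component through $o$ is the orbit of $G^\theta$, which is $SO(3)$, or the group $U(2)$ of matrices with entries in $\R+\R j$. If $R_0=\emptyset$, this orbit is covered by $G^\theta$. If $R_0=\{\pm2e_2\}$, it is covered by the subgroup $SU(2)$ of $U(2)$. By Lemmas~\ref{inherit} and~\ref{round}, $q$ is a multiple of $\kappa$ on $\mathfrak{so}(3)$ or $\su(2)$, respectively.

The algebra $\mathfrak{so}(3)$ meets every root plane of $\su(3)$, which gives the first statement. For the second, evaluate $q$ on the elements
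\[
\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\begin{pmatrix}0&j\\ j&0\end{pmatrix},\qquad
\begin{pmatrix}j&0\\0&-j\end{pmatrix}
\]
of $\su(2)$, which have the same $\kappa$-length.
\end{proof}

\section{Groups of rank two}\label{sec:ranktwo}

\subsection{Comparison of indices}

\begin{proposition}\label{orthogonal}
If $\{\pm\alpha,\pm\beta\}$ is a centralizer subsystem of type $A_1\times A_1$, then $q(\alpha^\vee,\beta^\vee)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{subsystem} we may take $G=SU(2)\times SU(2)$, and we may assume $\alpha,\beta\in R_3$. If $q|_\tor$ had rank one, $H$ would be a circle and $\pi_2(M)=\Z$. This is impossible, since $M$ would be covered by $S^5$ by Proposition~\ref{sphere}.

So $q|_\tor$ is definite, and for each $r$ there is a $u\in\tor$ with $n_\alpha(u)=1$ and $n_\beta(u)=r$. The vector $u-2\pi\alpha^\vee$ has $n_\alpha=-1$ and $n_\beta=r-\delta$, where $\delta=2q(\alpha^\vee,\beta^\vee)/q(\beta^\vee)$. Lemma~\ref{walls} and the Morse index theorem give $\lfloor r\rfloor=\lfloor r-\delta\rfloor$ for almost all large $r$. Hence $\delta=0$.
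\end{proof}

\begin{proposition}\label{groups}
If $G$ has rank two and $\h=0$, then $q$ is $\Ad(G)$-invariant.
\end{proposition}

\begin{proof}
By \eqref{rankone} it suffices to show that $q|_\tor$ is invariant under the Weyl group. For $A_1\times A_1$ this is Proposition~\ref{orthogonal}. For $A_2$, Lemma~\ref{realform} and \eqref{rankone} show that all coroots have the same $q$-length, which determines $q|_\tor$ up to scale. For $G_2$, apply the case $A_2$ to the long roots.

For $Sp(2)$, Proposition~\ref{orthogonal} applied to the long roots gives $q(u)=\ell_1u_1^2+\ell_2u_2^2$ on $\tor$. The positive coroots are $(1,0)$, $(0,1)$ and $(1,\pm1)$, so the forms $n_\alpha$ are
\[
\frac{u_1}{\pi},\qquad\frac{u_2}{\pi},\qquad n_\pm=\frac{\ell_1u_1\pm\ell_2u_2}{\pi(\ell_1+\ell_2)}.
\]
Take $u$ on the line $n_+=1$ with $u_1$ large. Then $-u_2$ and $n_-$ are large and positive. On passing to $u-2\pi(1,1)$, the number $|u_1|/\pi$ drops by $2$ and $|u_2|/\pi$ grows by $2$, while $|n_+|$ is unchanged and $n_-$ drops by $\delta=2(\ell_1-\ell_2)/(\ell_1+\ell_2)$. Equality of the two indices gives $\lfloor n_-\rfloor=\lfloor n_--\delta\rfloor$ for almost all large values of $n_-$. Hence $\ell_1=\ell_2$.
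\end{proof}

\subsection{Jacobi fields that do not integrate}

\begin{proposition}\label{four}
Let $G$ be $SU(3)$ or $Sp(2)$, and let $S\subset T$ be the circle generated by the coroot of a long root. Then $H\neq T$ and $H\neq S$.
\end{proposition}

\begin{proof}
Suppose first that $M=SU(3)/T$. By Lemma~\ref{realform} the operator $\Lambda$ is scalar on $\m$, so $\exp_o(m)=e^m\cdot o$. Put
\[
m^0=2\pi\begin{pmatrix}0&1&0\\-1&0&0\\0&0&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&0&-1\\0&0&i\\1&i&0\end{pmatrix}.
\]
Then $e^{m^0}=1$ and $Y$ is tangent to the adjoint orbit of $m^0$, so $Y\in\ker d_{m^0}\exp_o$. By Theorem~\ref{morsebott} there is a curve $m=m^0+sY+O(s^2)$ in $\m$ with $e^m\in T$. For small $s\neq0$, all off-diagonal entries of $m$ are nonzero. The diagonal matrix $e^m$ commutes with $m$, so it is scalar, and being close to $1$ it equals $1$. Thus the eigenvalues of $m$ lie in $2\pi i\Z$ and agree with those of $m^0$. But $\det m^0=0$, while
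\[
\det m=2i\,\mathrm{Im}(m_{12}m_{23}m_{31})=4\pi i\,s^2+O(s^3).
\]
This is a contradiction.

We treat the other three spaces together. Let $K$ be the block diagonal subgroup $S(U(2)\times U(1))$ of $SU(3)$, or $Sp(1)\times Sp(1)$ of $Sp(2)$. We may assume that the Lie algebra $\s$ of $S$ is spanned by $\diag(i,-i,0)$, or by $\diag(0,i)$. Split $\kk=\kk_1\oplus\kk_2$ into ideals with $\s\subset\kk_2\cong\su(2)$, and let $K_1$ be the connected subgroup with Lie algebra $\kk_1$. Then $H\subset K_1S$ and
\[
\m=\m_1\oplus\m_2\oplus V,\qquad \m_i=\m\cap\kk_i,\quad V=\kk^\perp .
\]
The operator $\Lambda$ is scalar on each of the three summands. This follows from \eqref{rankone} if $H=S$, and from \eqref{sptwo} if $H=T$. Scale the metric so that the three scalars are $\ell_1,\ell_2,1$. For $m=m_1+m_2+m_V\in\m$, put $\xi=(\ell_1^{-1}-1)m_1+(\ell_2^{-1}-1)m_2$. The curve $g=e^{tm}e^{t\xi}$ has $u=\Ad_{e^{-t\xi}}m+\xi$ and $\Lambda u=\Ad_{e^{-t\xi}}m$, so it solves \eqref{euler}. Hence
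\begin{equation}\label{twofactors}
\exp_o(\Lambda^{-1}m)=e^{m}e^{\xi}\cdot o.
\end{equation}

Let $m^0\in\m_1$ be $2\pi\diag(i,i,-2i)$, or $2\pi\diag(j,0)$. Then $e^{m^0}=1$ and $\ad_{m^0}$ is invertible on $V$. So the differential of \eqref{twofactors} at $m^0$ vanishes on $V$. By Theorem~\ref{morsebott}, each nonzero $Y\in V$ is tangent to a curve $m=m^0+sY+O(s^2)$ in $\m$ on which \eqref{twofactors} is constant. Along this curve $e^me^\xi\in K_1S$. Therefore $e^m=e^\eta$ for a small element $\eta=\eta_1+\eta_2\in\kk$ that commutes with $m$, and
\begin{equation}\label{diagonal}
m_2=0\quad\Longrightarrow\quad\eta_2\in\s .
\end{equation}
Let $w$ be the upper right block of $m$. It lies in $\C^2$ or $\mathbb H$, and it is nonzero for small $s\neq0$. Let $\zeta\subset\kk_2$ be the real line spanned by the traceless part of $iww^*$, or by $w^{-1}m_1w$. We claim that $\zeta$ is either equal or orthogonal to $\s$.

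Suppose that $\eta\neq0$. The relation $[\eta,m]=0$ splits into $[\eta_i,m_i]=0$ for $i=1,2$ and $[\eta,m_V]=0$. The last equation forces $\eta_2\neq0$. For $SU(3)$ it also says that $w$ is an eigenvector of $\eta_2$. For $Sp(2)$ it reads $\eta_1w=w\eta_2$, and $\eta_1$ is a real multiple of $m_1$. In both cases $\eta_2$ spans $\zeta$. If $m_2\neq0$, then $\zeta=\R m_2\perp\s$. If $m_2=0$, then $\zeta=\s$ by \eqref{diagonal}.

Suppose that $\eta=0$. Then $m$ is conjugate to $m^0$, as above. For $SU(3)$, the skew-Hermitian matrix $m-2\pi i$ has rank one, so its upper left block is a nonzero real multiple of $iww^*$. For $Sp(2)$, the matrix $m$ has quaternionic rank one, so $m_2=-\bar w\,m_1^{-1}w$. In both cases $m_2$ spans $\zeta$, and $\zeta\perp\s$.

The claim persists in the limit $s\to0$. If the upper right block of $Y$ is $w_0$, the limiting line is spanned by the traceless part of $iw_0w_0^*$, or by $w_0^{-1}jw_0$. Every line in $\kk_2$ arises in this way, which is a contradiction.
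\end{proof}

\subsection{A quotient of $G_2$}

One space of rank two remains. It has a two-parameter family of invariant metrics up to scale, and exactly one of them is taut.

\begin{proposition}\label{quadric}
Let $G=G_2$, $T\subset H$ and $R_0=\{\pm\beta\}$ with $\beta$ long. Then $M$ is homothetic to the Grassmannian of oriented two-planes in $\R^7$.
\end{proposition}

\begin{proof}
Complete $\beta$ to a base $\{\alpha,\beta\}$ and put $\gamma=2\alpha+\beta$, which is orthogonal to $\beta$. The metric is given by three numbers
\[
x_1=x_\alpha=x_{\alpha+\beta},\qquad x_2=x_\gamma,\qquad x_3=x_{3\alpha+\beta}=x_{3\alpha+2\beta}.
\]
Write $\m=\g_\gamma\oplus V$. Since $H$ centralizes $\gamma^\vee$, the totally geodesic orbit $G_\gamma\cdot o$ is a round two-sphere and not a projective plane. Choose $X\in\g_\gamma$ so that the great circle $e^{tX}\cdot o$ has period $2\pi$.

We first show that all conjugate times along this circle lie in $\pi\Z$. The involution $e^{\pi\beta^\vee}\in H$ acts as $+1$ on $\g_\gamma$ and as $-1$ on $V$. It therefore acts on the critical manifold $C$ of $tX$. Its fixed points on $C$ are geodesics of the two-sphere with the same length and endpoints as $tX$. If $t\notin\pi\Z$, the only such geodesic is $tX$ itself. An involution of a closed connected manifold of positive dimension cannot have exactly one fixed point \cite{CF}. So $C$ is a point, and $t$ is not a conjugate time.

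Next we compute the conjugate times. The operator $\ad_{\beta^\vee}$ is a complex structure on $V$. It identifies $V$ with the sum of the complex root spaces of the $\gamma$-string
\[
-3\alpha-\beta,\qquad-\alpha,\qquad\alpha+\beta,\qquad3\alpha+2\beta,
\]
which is the four-dimensional irreducible representation of $G_\gamma$. In a suitable unitary basis of root vectors, $A=\ad_X|_V$ and $P=x_2\Lambda^{-1}|_V$ are
\begin{equation}\label{matrices}
A=\frac i2\begin{pmatrix}0&\sqrt3&0&0\\ \sqrt3&0&2&0\\0&2&0&\sqrt3\\0&0&\sqrt3&0\end{pmatrix},
\qquad P=I+\diag(b,a,a,b),
\end{equation}
where $a=x_2/x_1-1$ and $b=x_2/x_3-1$. The space $V$ is invariant under \eqref{jacobi}. With $z=P\mu$ and $F=A(P-I)$, those equations give $\mu'=F\mu$ and $(\mu-Ay)'=-A(\mu-Ay)$. If $y(0)=0$, we obtain
\[
Ay(t)=(e^{tF}-e^{-tA})\mu(0).
\]
So $V$ contributes the kernel of $\Psi(t)-I$ to the nullity at time $t$, where $\Psi(t)=e^{tA}e^{tF}$. This reduction to a difference of two exponentials, followed by a case analysis of its determinant, was used for Lie groups by Le Brigant, Lichtenfelz and Preston \cite[Section~4.3]{LLP}. The following statement is proved in the Appendix.

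\begin{claim}\label{matrixclaim}
Let $a,b>-1$, and suppose that $\Psi(t)-I$ is invertible for all positive $t\notin\pi\Z$. Then either $(a,b)=(1,-\frac13)$, or $\Psi(\tau)=I$ for some positive $\tau\in\pi\Z$.
\end{claim}

If $\Psi(\tau)=I$, then $\Psi(2\tau)=I$, and the closed geodesic $2\tau X$ has nullity $9=\dim M-1$. By Lemma~\ref{fullnullity}, $M$ has positive curvature. This is false, since the subsystem $\{\pm\alpha,\pm(3\alpha+2\beta)\}$ gives a totally geodesic local product of two-spheres. Hence $x_1:x_2:x_3=1:2:3$, and $G/H$ has at most one taut invariant metric up to scale. The group $G_2$ acts transitively on the Grassmannian with this isotropy group \cite{On}, and the symmetric metric is taut. So it is the given metric, up to scale.
\end{proof}

\section{Groups of arbitrary rank}\label{sec:general}

We first treat simple groups, according to whether or not $q$ vanishes on $\tor$.

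\subsection{Isotropy of lower rank}

In an irreducible root system, the coroots lying outside a proper subspace $E\subset\tor$ span $\tor$. Indeed, their span is preserved by the reflections in coroots outside $E$, which it contains, and by the reflections in coroots inside $E$, which preserve $E$.

\begin{theorem}\label{lowerrank}
Let $G$ be simple and let $M=G/H$ be simply connected, with a pointwise taut torus-invariant metric. If $q|_\tor\neq0$, then $M$ is a round sphere, or $\h=0$ and the metric is bi-invariant.
\end{theorem}

\begin{proof}
We begin by showing that $R_2$ is empty. The coroots of $R_3$ span $\tor$. So if $\alpha\in R_2$, some $\beta\in R_3$ is not orthogonal to $\alpha$. The roots in the plane of $\alpha$ and $\beta$ form an irreducible system $R'$ of rank two. On the span of its coroots, the kernel of $q$ is exactly $\R\alpha^\vee$. Hence all roots of $R'$ except $\pm\alpha$ lie in $R_3$, and the isotropy algebra of $G'\cdot o$ is $\R\alpha^\vee$. Proposition~\ref{four} rules out type $A_2$, and type $B_2$ with $\alpha$ long. In type $B_2$ with $\alpha$ short, and in type $G_2$, there is a centralizer subsystem $A_1\times A_1$ of $R'$ that avoids $\pm\alpha$. Its two coroots are nonzero and proportional modulo $\h$, which contradicts Proposition~\ref{orthogonal}.

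If $q|_\tor$ has rank one, $M$ is a round sphere by Proposition~\ref{sphere}. Suppose that the rank is at least two, and fix $\beta\in R_3$. Then $E=(\tor\cap\h)+\R\beta^\vee$ is a proper subspace of $\tor$. If $\alpha^\vee\notin E$, then $q$ is definite on the span of $\alpha^\vee$ and $\beta^\vee$. Proposition~\ref{groups} applies to the roots in the plane of $\alpha$ and $\beta$, and gives
\[
q(\alpha^\vee,\beta^\vee)=x_\beta\,\kappa(\alpha^\vee,\beta^\vee).
\]
These coroots $\alpha^\vee$ span $\tor$, so $\Lambda\beta^\vee=x_\beta\beta^\vee$ for every $\beta\in R_3$. The coroots of $R_3$ also span $\tor$. Hence $\Lambda$ is invertible on $\tor$, which means that $R=R_3$ and $\h=0$. Nonorthogonal eigenvectors of $\Lambda$ have the same eigenvalue, and $R$ is irreducible. Thus all the $x_\beta$ coincide and $\Lambda$ is scalar.
\end{proof}

\subsection{Isotropy of maximal rank}

\begin{theorem}\label{equalrank}
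Let $G$ be simple, let $T\subset H$, and let $M=G/H$ be simply connected with a pointwise taut invariant metric. Then $(\g,\h)$ is a symmetric pair, or $M$ is one of
\begin{gather*}
SO(2n+1)/U(n)=SO(2n+2)/U(n+1),\qquad Sp(n)/U(1)Sp(n-1)=\C P^{2n-1},\\
G_2/SU(3)=S^6,\qquad G_2/U(2)=SO(7)/SO(2)SO(5),
\end{gather*}
with a symmetric metric. In all cases $M$ is a symmetric space.
\end{theorem}

\begin{proof}
Let $G=G_2$. Proposition~\ref{four}, applied to the long roots, shows that $R_0$ contains a long root $\beta$. The proper closed subsystems containing $\beta$ are $\{\pm\beta\}$, $A_1\times A_1$ and $A_2$. The first is covered by Proposition~\ref{quadric}. The second gives the symmetric pair $G_2/SO(4)$. The third gives $S^6$, which is isotropy irreducible and therefore round.

Now let $G\neq G_2$. Call three roots outside $R_0$ a \emph{triple} if they add up to zero for some choice of signs. If there is no triple, then $[\m,\m]\subset\h$ and the pair is symmetric. A triple spans a plane of type $A_2$ or $B_2$. Lemma~\ref{subsystem}, Proposition~\ref{four} and \eqref{sptwo} give two rules.
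\begin{enumerate}
\item No triple spans a plane of type $A_2$.
\item If a triple spans a plane of type $B_2$, it consists of two short roots $\alpha,\beta$ and, after a choice of signs, the long root $\alpha+\beta$. Then $\alpha-\beta\in R_0$ and $x_{\alpha+\beta}=2x_\alpha=2x_\beta$.
\end{enumerate}
Assume that there is a triple. By (1), $R$ has type $B_n$, $C_n$ or $F_4$.

\textbf{Type $B_n$.} We may take the triple to be $e_1,e_2,e_1+e_2$. If $e_j\in R_0$ for some $j\geq3$, then $e_1+e_j$ and $e_2-e_j$ lie outside $R_0$, because $R_0$ is closed. Together with $e_1+e_2$ they violate (1). So no $e_j$ lies in $R_0$. By (2), we have $e_1-e_2\in R_0$, and one of $e_1\pm e_j$ lies in $R_0$ for each $j\geq3$. After changing the signs of some $e_j$ with $j\geq3$, we get $\h\supset\mathfrak u(n)$. The complement of $\mathfrak u(n)$ has two irreducible summands, which contain $\g_{e_1}$ and $\g_{e_1+e_2}$. Hence $\h=\mathfrak u(n)$, and (2) determines the metric up to scale.

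\textbf{Type $C_n$.} We may take the triple to be $e_1+e_2,e_1-e_2,2e_1$. Suppose that $e_1-e_j\in R_0$ for some $j\geq3$. Then $e_j-e_2$ and $e_1+e_j$ lie outside $R_0$, and together with $e_1+e_2$ they violate (1). The same argument applies with $-e_j$ in place of $e_j$. So no root $e_1\pm e_j$ lies in $R_0$. For distinct $i,j\geq2$, rule (2) now gives $2e_j\in R_0$, and rule (1) gives $e_i\pm e_j\in R_0$. Thus $\h=\mathfrak u(1)\oplus\mathfrak{sp}(n-1)$. Again $\m$ has two irreducible summands, and (2) determines the metric up to scale.

In these two cases $G/H$ carries the invariant symmetric metric named in the statement \cite{On}. That metric is taut, so it agrees with the given one up to scale.

\textbf{Type $F_4$.} The Weyl group is transitive on pairs of orthogonal short roots, so we may take the triple to be $e_1,e_2,e_1+e_2$. As in type $B_n$, no $e_j$ lies in $R_0$. Two roots $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$ that differ in a single sign have difference $\pm e_j$. By closedness and (1), exactly one of the two lies in $R_0$. So $R_0$ contains all such roots with an even number of minus signs, or all those with an odd number. Each of these two classes contains two roots with sum $e_1+e_2$. Hence $e_1+e_2\in R_0$, a contradiction.
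\end{proof}

\subsection{Proof of the main theorem}

Let the metric be torus-invariant and pointwise taut. By Lemmas~\ref{inherit} and~\ref{subsystem}, we may assume that $G$ is semisimple and that $G$ and $M$ are simply connected. If $\alpha$ and $\beta$ belong to different simple ideals, then $q(\alpha^\vee,\beta^\vee)=0$ by Proposition~\ref{orthogonal}. So the simple ideals $\g_i$ are $q$-orthogonal, and $\h=\ker q$ is the sum of the $\h\cap\g_i$. Therefore $M$ is the Riemannian product of the orbits $G_i\cdot o$. Each factor is pointwise taut by Lemma~\ref{subsystem}, and hence symmetric by Theorem~\ref{lowerrank} or Theorem~\ref{equalrank}. The opposite implication was noted after Lemma~\ref{inherit}. \qed

\medskip

The hypothesis of the main theorem can be automatic even when the isotropy group is small.

\begin{corollary}\label{toralisotropy}
Suppose that $H$ contains a torus $S\subset T$ to which the roots of $G$ have pairwise distinct restrictions. Then every pointwise taut invariant metric on $G/H$ is locally symmetric. If moreover $H=S$ and $G$ is simple of rank at least two, then there is no such metric.
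\end{corollary}

\begin{proof}
The root planes are nontrivial and inequivalent $S$-modules, so every $\Ad(S)$-invariant form on $\g$ is $\Ad(T)$-invariant. This proves the first statement. For the second, none of the spaces in Theorems~\ref{lowerrank} and~\ref{equalrank} with $G$ of rank at least two has a nontrivial torus as its isotropy group.
\end{proof}

\begin{example}
The Aloff--Wallach space $W_{k,l}$ is the quotient of $SU(3)$ by the circle generated by $i\diag(k,l,-k-l)$. The roots restrict to $\pm(k-l)$, $\pm(2k+l)$ and $\pm(k+2l)$. These six numbers are distinct unless the circle is conjugate to that of $W_{1,1}$ or $W_{1,0}$. So every invariant metric on any other $W_{k,l}$, including those of positive curvature, has a pair of endpoints for which the energy is not Morse--Bott.
\end{example}

\section{Conclusion \& Outlook}

Among compact homogeneous manifolds of nonzero Euler characteristic, and among torus-invariant metrics in general, the Morse theory of geodesics characterizes the locally symmetric spaces. The proof shows that any failure of tautness is already visible in a totally geodesic orbit of a semisimple subgroup of rank at most two.

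The next case to consider is that of isotropy groups containing a regular element of $G$. The fixed point set of a maximal torus of $H$ is then still flat, but several root planes can share a weight, and their Jacobi equations are coupled. At the other extreme are general left-invariant metrics, which may have no isotropy at all, so that the fixed point sets used here are absent.

\appendix
\section{Proof of Claim~\ref{matrixclaim}}

Let $v_1,\dots,v_4$ be the basis used in \eqref{matrices}. The subspaces $V_\pm$ spanned by $v_1\pm v_4$ and $v_2\pm v_3$ are invariant under $A$ and $P$. The matrix $\diag(1,-1,1,-1)$ exchanges them and anticommutes with both $A$ and $F$. On $V_+$ we have $A=\frac i2I+iA_0$ and $F=\frac{ia}2I+iF_0$, where
\[
A_0=\frac12\begin{pmatrix}-1&\sqrt3\\ \sqrt3&1\end{pmatrix},\qquad
F_0=\frac12\begin{pmatrix}-a&\sqrt3\,a\\ \sqrt3\,b&a\end{pmatrix}.
\]
Put
\[
k=\frac{1+a}{2},\qquad \nu^2=\frac{a(a+3b)}{4},\qquad c=\frac12\Tr(A_0F_0)=\frac{5a+3b}{8}.
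\]
Then $A_0^2=I$ and $F_0^2=\nu^2I$, and $\Psi(t)=e^{ikt}e^{itA_0}e^{itF_0}$ on $V_+$. It follows that $\det(\Psi(t)-I)|_{V_+}=2e^{ikt}d(t)$, with
\[
d(t)=\cos kt-\cos t\,\cos\nu t+c\,\sin t\,\frac{\sin\nu t}{\nu}.
\]
The last quotient is read as $t$ when $\nu=0$. By hypothesis, every positive zero of the real function $d$ lies in $\pi\Z$.

\textbf{Case 1: $\nu^2<0$.}

Here $\cos\nu t>1$ for $t>0$. So $d(\pi)>0>d(2\pi)$, and $d$ has a zero strictly between $\pi$ and $2\pi$. This case does not occur.

\textbf{Case 2: $\nu=0$ and $F_0\neq0$.}

Either $a=0$ and $c=3b/8\neq0$, or $a=-3b\neq0$ and $c=a/2$. In both cases $c\neq0$ and $-1<a<3$, so $0<k<2$. We have
\[
d(t)=\cos kt-\cos t+c\,t\sin t .
\]
For every large integer $j$, this function changes sign on $[(j-\frac12)\pi,(j+\frac12)\pi]$. Hence $d(j\pi)=0$, that is, $(k-1)j\in2\Z$. Comparing consecutive values of $j$ shows that $k$ is an odd integer. Thus $k=1$, which gives $a=1$ and $b=-\frac13$.

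\textbf{Case 3: $\nu^2>0$ or $F_0=0$.}

Now $A$ and $F$ are diagonalizable on all of $V$, with imaginary eigenvalues. So there are times $t_j\to\infty$ with $e^{t_jA}\to I$ and $e^{t_jF}\to I$. Then $\Psi(t_j+t)=e^{t_jA}\Psi(t)e^{t_jF}$ converges to $\Psi(t)$, locally uniformly in $t$.

The matrices $A^{-1}A=I$ and $A^{-1}F=P-I$ are Hermitian, so $\Psi(t)$ preserves the skew-Hermitian form defined by $A^{-1}$. Therefore
\[
N(t)=A^{-1}\big(\Psi(t)-I\big)\big(\Psi(t)+I\big)^{-1}
\]
is Hermitian wherever it is defined. Since $\Psi'(0)=AP$, we have $N(t)=\frac t2P+O(t^2)$. Fix $0<\varepsilon<\pi/2$ so that $N$ is defined on $[-\varepsilon,\varepsilon]$, negative definite at $-\varepsilon$ and positive definite at $\varepsilon$. For large $j$ the same holds on $[t_j-\varepsilon,t_j+\varepsilon]$. Each of the four ordered eigenvalues of $N$ then vanishes somewhere in this interval. By hypothesis it can do so only at a multiple of $\pi$, and the interval contains at most one such point $\tau$. Hence $N(\tau)=0$ and $\Psi(\tau)=I$. \qed

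\begin{thebibliography}{99}

\bibitem{Besse} A.~L. Besse, \emph{Manifolds all of whose geodesics are closed}, Ergebnisse der Mathematik 93, Springer, 1978.

\bibitem{BS} R.~Bott and H.~Samelson, Applications of the theory of Morse to symmetric spaces, \emph{Amer. J. Math.} 80 (1958), 964--1029.

\bibitem{CF} P.~E. Conner and E.~E. Floyd, \emph{Differentiable periodic maps}, Ergebnisse der Mathematik 33, Springer, 1964.

\bibitem{HS} H.~Hopf and H.~Samelson, Ein Satz \"uber die Wirkungsr\"aume geschlossener Liescher Gruppen, \emph{Comment. Math. Helv.} 13 (1941), 240--251.

\bibitem{LLP} A.~Le Brigant, L.~Lichtenfelz and S.~C. Preston, Conjugate points on Lie groups with left-invariant metrics, arXiv preprint, 2024.

\bibitem{Le} M.~Leitschkis, \emph{Pointwise taut Riemannian manifolds}, doctoral thesis, Universit\"at zu K\"oln.

\bibitem{On} A.~L. Onishchik, \emph{Topology of transitive transformation groups}, Johann Ambrosius Barth, 1994.

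\bibitem{TT} C.-L. Terng and G.~Thorbergsson, Taut immersions into complete Riemannian manifolds, in \emph{Tight and taut submanifolds}, MSRI Publ. 32, Cambridge University Press, 1997, 181--228.

\bibitem{W1} S.~Wiesendorf, Taut submanifolds and foliations, \emph{J. Differential Geom.} 96 (2014), 457--505; arXiv:1112.5965.

\bibitem{W2} S.~Wiesendorf, The first critical manifold and midpoint rigidity on pointwise taut Lie groups, arXiv:2612.33375.

\bibitem{W3} S.~Wiesendorf, Perfect quadratic forms on oriented two-planes and biinvariance in low rank, arXiv:2612.40737.

\bibitem{Ziller} W.~Ziller, The Jacobi equation on naturally reductive compact Riemannian homogeneous spaces, \emph{Comment. Math. Helv.} 52 (1977), 573--590.

\end{thebibliography}

\end{document}
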